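\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,times,amssymb,amsmath}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfe}{\boldsymbol{e}}

\begin{document}

\title{The repair bandwidth of long high-rate\\ Reed-Solomon codes over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of one lost symbol of an $(n,k)$ Reed-Solomon code when every other node sends an arbitrary function of its contents. The naive scheme downloads $k$ whole symbols. For full-length codes over extension fields one can save a factor of order $\log n$, and over very large prime fields nonlinear schemes can approach the cut-set bound. We prove that for long high-rate codes over prime fields there is asymptotically nothing to save. If $k\ge 2n/3$ and $p=n^{1+o(1)}$, then for every choice of evaluation points in $\F_p$, every repair scheme downloads at least $(1-o(1))k\log_2p$ bits. If $t$ of the helper nodes may be corrupted, the optimal bandwidth is $(1+o(1))\frac{nk}{n-2t}\log_2p$ bits, which is the cost of fractional decoding of the entire codeword. The lower bounds hold over all prime fields with $\log n$ in place of $\log p$. Our main tool is a theorem of Cauchy-Davenport type, valid at every constant rate: a Cartesian product of density at least $n^{-(k-\epsilon n)}$ in $\F_p^n$ meets almost every coset of the code. The exponent in this statement is asymptotically the best possible for every prime.
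\end{abstract}

\section{Introduction}
A storage system that uses an $(n,k)$ Maximum Distance Separable (MDS) code can restore a failed node by reading $k$ other nodes in full. {\sc Dimakis} et al.~\cite{Dimakis10} observed that it may be much cheaper to collect partial information from many nodes, and they proved the cut-set lower bound on the total download, known as the repair bandwidth. {\sc Guruswami} and {\sc Wootters} \cite{GW} showed that Reed-Solomon (RS) codes admit such savings. For instance, a full-length RS code of rate $1/2$ in characteristic two can be repaired with one bit from each node. Their schemes are linear over a subfield, and they asked what can be gained from nonlinear ones. The limits of repair for full-length RS codes are also listed as an open problem in \cite{TYB18}.

Over a prime field $\F_p$, a node that sends a nonzero linear function sends its whole symbol, so any saving must come from nonlinear functions. {\sc Con} and {\sc Tamo} \cite{CT} found nonlinear schemes that approach the cut-set bound when $n$ is fixed and $p\to\infty$. {\sc Con} et al.~\cite{CSTW} gave schemes with a constant number of bits per node for certain RS codes, and asked how large the rate of such codes can be. In the other direction, \cite{CT} improves the cut-set bound by an additive term, but at a fixed rate below one, with all nodes helping, the resulting bound is only $O(\log p)$ bits in total. Stronger limitations come from the study of leakage in Shamir's secret sharing scheme, started by {\sc Benhamouda} et al.~\cite{BDIR}. In particular, {\sc Sun} and {\sc Wootters} \cite{SW} proved that at rates above $1/2$ no constant number of bits per node suffices; see also {\sc Nguyen} \cite{Nguyen}. Leakage resilience at every positive rate was established in \cite{AnyRate}. The naive scheme, in comparison, uses order $\log p$ bits per node on average.

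A related question was studied by {\sc Tamo}, {\sc Ye} and {\sc Barg} \cite{TYB} under the name of fractional decoding. They showed that recovering the \emph{entire} codeword from $t$ errors requires downloading at least $nk/(n-2t)$ symbols, and they constructed codes that attain this bound. In this paper we show that for long high-rate RS codes over prime fields, the same amount is needed to recover a \emph{single} symbol.

Throughout, $p\ge n$ is a prime, $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. An $(n,k)$ RS code is
$$
\cC=\{(u(\omega_1),\dots,u(\omega_n)): u\in\F_p[X],\ \deg u<k\},
$$
where $\omega_1,\dots,\omega_n\in\F_p$ are arbitrary distinct points.

\begin{definition}[Repair bandwidth in the presence of errors]\label{def:repair}
Let $j\in[n]$ and $t\ge0$.

(i) Functions $f_i:\F_p\to W_i$, $i\ne j$, where the $W_i$ are finite sets, \emph{repair coordinate $j$ from $t$ errors} if there is a function $g$ such that
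$$
g\big((f_i(c_i+e_i))_{i\ne j}\big)=c_j
$$
for every $c\in\cC$ and every error vector $e$ of Hamming weight at most $t$.

(ii) The \emph{bandwidth} of these functions is $\sum_{i\ne j}\log|W_i|$. We denote by $\beta_t(\cC,j)$ the smallest bandwidth of functions that repair coordinate $j$ from $t$ errors.
\end{definition}

\begin{remark}
The helpers hold a codeword of an MDS code with distance $n-k$, and repair from $t$ errors is possible exactly when $n-2t>k$. The case $t=0$ is the usual repair problem. A node that is not contacted corresponds to a constant function.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is $n_0$ with the following property. Let $\cC$ be an $(n,k)$ RS code over a prime field $\F_p$, where $n\ge n_0$ and $k\ge\epsilon n$, and let $k<n-2t\le 3k/2$. Then for every coordinate $j$,
\begin{equation}\label{eq:main}
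(1-\epsilon)\frac{nk}{n-2t}\log n\ \le\ \beta_t(\cC,j)\ \le\ (1+\epsilon)\frac{nk}{n-2t}\log p .
\end{equation}
The upper bound is attained by functions that determine the whole codeword.
\end{theorem}

For codes of rate at least $2/3$ the theorem covers every $t$ for which repair is possible. The two sides of \eqref{eq:main} match when $p=n^{1+o(1)}$, and in particular for full-length codes. In this case
$$
\beta_0(\cC,j)=(1-o(1))\,k\log p,
$$
so the naive scheme is asymptotically optimal among all schemes, linear or not. We in fact prove more: below this bandwidth, \emph{every} two values of the lost symbol can be confused (Theorem~\ref{thm:confuse}). The threshold for this last property is $(1+o(1))k\log n$ for all primes, however large.

The proof starts from the reduction, familiar from work on leakage \cite{BDIR,SW}, to counting dual codewords whose coordinates are large Fourier coefficients. Estimates of this kind meet two obstacles. First, an interval of density $1/\ell$ in $\F_p$ has a nontrivial Fourier coefficient of size $1-\Theta(\ell^{-2})$, so equidistribution fails once $\ell$ exceeds $\sqrt n$, whereas we must allow $\ell$ close to $n$. We therefore study the support of the distribution, and show that it keeps expanding at the rate given by the Cauchy-Davenport theorem. Second, the resulting statement concerns almost all cosets of $\cC$, and passing to the code itself loses a constant fraction of the bandwidth. We avoid this loss by constructing the two confusable codewords in two stages, first their difference and then one of them, and by balancing the two stages separately for each function $f_i$. The assumption on the rate enters only here.

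In Section~\ref{sect:list} we bound the number of RS codewords that are consistent with given soft information. Section~\ref{sect:CD} uses this bound to prove the Cauchy-Davenport theorem for RS codes. The lower bound in \eqref{eq:main} is proved in Section~\ref{sect:lb}, and the upper bound in Section~\ref{sect:ub}. Below, ``$n$ is large'' means that $n$ exceeds a bound depending only on the fixed small constants, and never on $p$, $k$ or the evaluation points.

\section{Upper bound on the list size}\label{sect:list}
{\sc Brakensiek} et al.~\cite{BCPZZ} introduced interpolation with hidden derivatives and used it to list decode RS codes over prime fields up to capacity. {\sc Jeronimo} \cite{Jeronimo} obtained list sizes independent of the field, also for list recovery from input lists of bounded size. We need input lists of size polynomial in $n$, with the correct exponent, so we give a complete proof of a suitable version. The interpolation method is that of \cite{BCPZZ}, with multiplicities that depend on the soft information as in {\sc Koetter} and {\sc Vardy} \cite{KV}. The power series solution of the differential equation follows {\sc Kopparty} \cite{Kopparty}.

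\begin{theorem}\label{thm:list}
For every $\epsilon\in(0,1)$ there is $d_0$ such that the following holds for large $n$ and all integers $d$ with $d_0\le d\le n/\log^2n$. Let $P_1,\dots,P_n:\F_p\to[0,1]$ satisfy $\sum_yP_i(y)\le1$, and put
$$
h_i(y)=\min\{1,\log_d(1/P_i(y))\}.
$$
Then for every $\kappa\le n$, at most $n^{6d}$ polynomials $u\in\F_p[X]$ of degree less than $\kappa$ satisfy
\begin{equation}\label{eq:score}
\sum_{i=1}^n h_i(u(\omega_i))\le n-\kappa-\epsilon n .
\end{equation}
\end{theorem}

\begin{proof}
Let $\eta=\epsilon/3$. We write $u^{(j)}$ for the $j$th Hasse derivative of $u$. For $Q\in\F_p[X,Y_0,\dots,Y_{d-1}]$ let $Q[u]=Q(X,u,u^{(1)},\dots,u^{(d-1)})$.

\emph{Choice of monomials.} For an integer $x$, let $a(x)$ be the number of vectors $b\in\mathbb{Z}_{\ge0}^d$ with $\sum_{j=0}^{d-1}(j+1)b_j\le x$. Since $a(x)$ grows polynomially in $x$, the function $a(x)e^{-x/d}$ attains its maximum at an integer $\Delta\ge0$. Writing $a=a(\Delta)$, we have
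\begin{equation}\label{eq:growth}
a(\Delta+x)\le a\,e^{x/d}\quad\text{for all }x\in\mathbb{Z}.
\end{equation}
If $b$ is uniform among the vectors counted by $a$, then
$$
\E\, b_j=\sum_{s\ge1}\frac{a(\Delta-s(j+1))}{a}\le\sum_{s\ge1}e^{-s(j+1)/d}\le\frac d{j+1}.
$$
By Markov's inequality, the set $\cM$ of those vectors for which
$$
\sum_jb_j\le B:=(1+\eta)d(1+\log d)
$$
has size at least $\eta a/2$. Note that $B<n\le p$.

Let $a'(x)$ be the number of $b\in\mathbb{Z}_{\ge0}^d$ with $\sum_{j=0}^{d-1}(j+2)b_j\le x$. Given such a $b$ with $b_{d-1}=s$, and given $z\in\{0,\dots,d\}$, the vector $(z,b_0,\dots,b_{d-2})$ is counted by $a(x+d-(d+1)s)$. Hence by \eqref{eq:growth},
\begin{equation}\label{eq:aprime}
(d+1)\,a'(\Delta+m)\le\sum_{s\ge0}a\big(\Delta+m+d-(d+1)s\big)\le5a\,e^{m/d}.
\end{equation}

\emph{Interpolation.} Put $m_i(y)=\max\{0,\lfloor d\log(d^{1-\eta}P_i(y))\rfloor\}$, with $m_i(y)=0$ if $P_i(y)=0$. We look for a nonzero polynomial $Q=\sum_{b\in\cM}q_b(X)Y^b$ with $\deg q_b<nd$ such that for all $i$ and $y$,
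\begin{equation}\label{eq:local}
Q(\omega_i+T,\ y+TV_0,\ V_0+TV_1,\ \dots,\ V_{d-2}+TV_{d-1})\equiv0\pmod{T^{m_i(y)}}
\end{equation}
in $\F_p[T,V_0,\dots,V_{d-1}]$. There are at least $\eta nda/2$ unknown coefficients.

Give $T$ weight $-1$ and $V_j$ weight $j+2$. The expression substituted for $Y_j$ has weight at most $j+1$, and the one substituted for $X$ has weight at most $0$. So every monomial $T^eV^b$ on the left of \eqref{eq:local} satisfies $\sum_j(j+2)b_j\le\Delta+e$. If $m=m_i(y)>0$, then $m\le d\log d$ and $e^{m/d}\le d^{1-\eta}P_i(y)$. By \eqref{eq:aprime}, the number of linear conditions in \eqref{eq:local} is at most
$$
m\,a'(\Delta+m)\le5a\,d^{1-\eta}(\log d)\,P_i(y).
$$
The total is at most $5na\,d^{1-\eta}\log d$, which is less than $\eta nda/2$ for $d\ge d_0$. Thus $Q$ exists.

If $u(\omega_i)=y$, write $u=y+(X-\omega_i)v$. Then $u^{(j)}=v^{(j-1)}+(X-\omega_i)v^{(j)}$ for $j\ge1$, so by \eqref{eq:local} the polynomial $Q[u]$ vanishes at $\omega_i$ to order at least $m_i(y)$. Also $m_i(y)\ge(1-\eta-h_i(y))\,d\log d-1$. Therefore, if $u$ satisfies \eqref{eq:score}, then $Q[u]$ has at least $(\kappa+2\eta n)d\log d-n$ zeros, counted with multiplicity. Its degree is less than
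$$
nd+B\kappa\le(\kappa+\eta n)d\log d+3nd.
$$
For $d\ge d_0$ this forces $Q[u]=0$.

\emph{Counting the solutions.} Let $Q_0=Q$. As long as $Q_r$ involves some $Y_j$, let $Q_{r+1}$ be its partial derivative with respect to the $Y_j$ of largest index that it involves. Since $B<p$, all these polynomials are nonzero, and after at most $B$ steps we reach a polynomial in $X$ alone. So for each $u$ satisfying \eqref{eq:score} there is an $r$ with $Q_r[u]=0$ and $Q_{r+1}[u]\ne0$. We fix $r$ and count these $u$.

Let $Y_s$ be the variable of largest index in $Q_r$. Choose $x_0\in\overline{\F}_p$ that is not a root of any of the finitely many nonzero polynomials $Q_{r+1}[u]$. Write
$$
u(x_0+T)=\sum_ju_jT^j,\qquad z=(u_0,\dots,u_s),\qquad \sigma(z)=Q_{r+1}(x_0,z)\ne0.
$$
For $e\ge1$ and $j\le s$, the coefficient $u_{s+e}$ enters $u^{(j)}(x_0+T)$ multiplied by $T^{s+e-j}$. This exponent is at least $e$, with equality only for $j=s$. Hence the coefficient of $T^e$ in $Q_r[u](x_0+T)$ gives an equation
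$$
\binom{s+e}{s}\sigma(z)\,u_{s+e}+G_e(z,u_{s+1},\dots,u_{s+e-1})=0 .
$$
Here $G_e$ is a fixed polynomial of degree at most $B$. Each of its monomials is a monomial in $z$ times a product $\prod_\nu u_{s+e_\nu}$ with $1\le e_\nu<e$ and $\sum_\nu e_\nu\le e$, which implies $\sum_\nu(2e_\nu-1)\le2e-2$. Let $\kappa'=\max\{\kappa,d\}\le p$. For $s+e<\kappa'$ the binomial coefficient is nonzero, and induction on $e$ gives
$$
u_{s+e}=R_e(z)/\sigma(z)^{2e-1}
$$
for fixed polynomials $R_e$ of degree at most $(2e-1)B$. These formulas define a map $\Phi$ from $\{z\in\overline{\F}_p^{\,s+1}:\sigma(z)\ne0\}$ to polynomials of degree less than $\kappa'$, such that $u=\Phi(z)$. It is injective because $z$ lists the first Taylor coefficients of $\Phi(z)$.

There are at most $nd$ pairs $(i,y)$ with $h_i(y)<1$. For each of them consider the equation
\begin{equation}\label{eq:agree}
\sigma(z)^{2n}\big(\Phi(z)(\omega_i)-y\big)=0,
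\end{equation}
which is polynomial in $z$ of degree at most $3n^2$. By \eqref{eq:score}, a point $z$ that we are counting satisfies such an equation for at least $\kappa+\epsilon n\ge\kappa'$ different $i$. It is therefore the only solution with $\sigma\ne0$ of the equations \eqref{eq:agree} that it satisfies.

Now start with the affine space of dimension $s+1$ and perform $s+1$ rounds. In each round, replace every current irreducible variety of positive dimension by the irreducible components of its intersections with each of the hypersurfaces \eqref{eq:agree} that do not contain it. By B\'ezout's inequality, a round multiplies the sum of the degrees by at most $nd\cdot3n^2$. A point $z$ that we are counting is never lost. Indeed, an irreducible variety of positive dimension through $z$ has infinitely many points with $\sigma\ne0$, so some equation satisfied by $z$ does not vanish on it. After the last round only points remain. Summing over $r$, the number of polynomials $u$ is at most $B(3n^3d)^d\le n^{6d}$.
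\end{proof}

The dual $\cC^\perp$ of an $(n,k)$ RS code is obtained from an $(n,n-k)$ RS code by multiplying the coordinates by nonzero constants. This gives the form in which we use the theorem.

\begin{corollary}\label{cor:dual}
Under the assumptions of Theorem~\ref{thm:list}, at most $n^{6d}$ words $w\in\cC^\perp$ satisfy $\sum_ih_i(w_i)\le k-\epsilon n$.
\end{corollary}

\section{A Cauchy-Davenport theorem for RS codes}\label{sect:CD}
The Cauchy-Davenport theorem states that $|S+S'|\ge\min\{p,|S|+|S'|-1\}$ for nonempty $S,S'\subseteq\F_p$. {\sc Herdade}, {\sc Kim} and {\sc Kopparty} \cite{HKK} posed the general problem of bounding from below the image of a Cartesian product under a linear map. For the syndrome map of an RS code we find the density above which the image must be almost everything.

\begin{definition}
The \emph{cost} of a nonempty set $S\subseteq\F_p$ is
$$
\gamma(S)=\min\{1,\log_n(p/|S|)\}.
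$$
In particular, $\F_p$ has cost $0$ and a single point has cost $1$.
\end{definition}

For a distribution $\pi$ on $\F_p^n$, let $\pi_i$ be its $i$th marginal, and let $\mathrm{TV}(\pi_i,S)$ be the total variation distance between $\pi_i$ and the uniform distribution on $S$.

\begin{theorem}\label{thm:CD}
Let $\epsilon\in(0,1/2)$, let $n$ be large, and let $\cC$ be an $(n,k)$ RS code over $\F_p$. If $S_1,\dots,S_n\subseteq\F_p$ are nonempty and
$$
\sum_{i=1}^n\gamma(S_i)\le k-2\epsilon n,
$$
then $S_1\times\dots\times S_n$ meets at least a $1-\epsilon$ proportion of the cosets of $\cC$. Moreover, for at least this proportion of the cosets, the intersection supports a probability distribution $\pi$ with
$$
\sum_{i:\,\gamma(S_i)\le1-\epsilon}\mathrm{TV}(\pi_i,S_i)\le\epsilon n .
$$
\end{theorem}

\begin{remark}
The base $n$ in the definition of the cost is the right one for every $p$. Take $w\in\cC^\perp$ of weight $k+1$. Let $S_i=w_i^{-1}\{0,1,\dots,\lfloor p/(2k+2)\rfloor\}$ on its support and $S_i=\F_p$ elsewhere. The product has density at least $(2k+2)^{-(k+1)}$. The function $\langle w,x\rangle$ takes at most $p/2+1$ values on it, so it misses almost half of the cosets or more.
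\end{remark}

We first fix notation for the proof. Let $\eta=\epsilon^2/100$, let $G=\F_p^n/\cC$, and let $\bfe_i\in G$ be the class of the $i$th unit vector. The characters of $G$ are $x\mapsto\chi(\langle w,x\rangle)$, $w\in\cC^\perp$, where $\chi$ is a fixed nontrivial additive character of $\F_p$. After a translation we may assume that $0\in S_i$ for all $i$.

Let $\gamma_i=\gamma(S_i)$ and $E_0=\{i:\gamma_i>1-\epsilon\}$. For $i\notin E_0$ put $\ell_i=p/|S_i|=n^{\gamma_i}\le n^{1-\epsilon}$, and note that $|S_i|\ge2$. Call $E\subseteq[n]$ \emph{admissible} if $E\supseteq E_0$ and $|E\setminus E_0|\le\epsilon n/2$. Every admissible set satisfies
\begin{equation}\label{eq:adm}
|E|+\sum_{i\notin E}\gamma_i\le k-\epsilon n/2 .
\end{equation}
Let $\Pi_E$ be the product obtained from $S_1\times\dots\times S_n$ by replacing $S_i$ with $\{0\}$ for $i\in E$. Let $\nu_E$ be the distribution on $G$ of the coset of a uniform point of $\Pi_E$, and put $Z_E=|G|\sum_{x\in G}\nu_E(x)^2$.

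The first lemma shows that $\nu_E$ is spread over at least a subexponentially small proportion of $G$.

\begin{lemma}\label{lem:L2}
For every admissible $E$ we have $Z_E\le\exp(n^{1-2\eta})$.
\end{lemma}

\begin{proof}
For $i\notin E$ let $\rho_i(y)=|\E_{s\in S_i}\chi(ys)|^2\le1$. By Parseval's identity,
\begin{equation}\label{eq:Z}
Z_E=\sum_{w\in\cC^\perp}\prod_{i\notin E}\rho_i(w_i),
\end{equation}
and $P_i=\rho_i/\ell_i$ is a probability distribution. Set $P_i=0$ for $i\in E$. Take $d=\lfloor n^{1-3\eta}\rfloor$ and $L=n^{6d}$, and define $h_i$ as in Theorem~\ref{thm:list}. Let $\Lambda=k-|E|-\epsilon n/4>0$. By \eqref{eq:adm},
\begin{equation}\label{eq:budget}
\sum_{i\notin E}\log_d\ell_i\le\sum_{i\notin E}\gamma_i+4\eta n\le\Lambda-\epsilon n/8 .
\end{equation}
In the rest of the proof all indices range over $[n]\setminus E$.

By Corollary~\ref{cor:dual} with $\epsilon/4$, at most $L$ dual words have $\sum_ih_i(w_i)\le\Lambda$. Each contributes at most $1$ to \eqref{eq:Z}.

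For any other word let $j$ be the largest index with $\sum_{i\ge j}h_i(w_i)>\Lambda$. Then
$$
\Lambda-1<\sum_{i>j}h_i(w_i)\le\Lambda .
$$
Fix $j$ and the values $(w_i)_{i\le j}$. Applying Corollary~\ref{cor:dual} with the $P_i$, $i\le j$, replaced by point masses at these values, we see that there are at most $L$ such words. Since $P_i\le d^{-h_i}$, each of them contributes at most
$$
\prod_i\ell_i\cdot\prod_{i\le j}P_i(w_i)\cdot d^{1-\Lambda}\le d^{1-\epsilon n/8}\prod_{i\le j}P_i(w_i),
$$
where we used \eqref{eq:budget}. Summing over $(w_i)_{i\le j}$ and over $j$ gives
$$
Z_E\le L\big(1+n\,d^{1-\epsilon n/8}\big)\le2L\le\exp(n^{1-2\eta}).
$$
\end{proof}

The second lemma shows that a subset of $G$ expands under one of the available shifts, and that sparser sets expand more. Let $N=n^{1-\eta}$.

\begin{lemma}\label{lem:expand}
Let $E$ be admissible. Let $A\subseteq G$ have density $|A|/|G|=e^{-D}\le1-\epsilon$, where $D\le2n^{1-2\eta}$. Then there are $i\notin E$ and $s\in S_i$ such that
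$$
|A\setminus(A+s\bfe_i)|>\frac DN|A| .
$$
\end{lemma}

\begin{proof}
Suppose not. Let $m=\lfloor\eta N/D\rfloor\ge\eta N/(2D)$, and for $i\notin E$ let $T_i=S_i+\dots+S_i$ with $m$ summands. The triangle inequality gives
\begin{equation}\label{eq:inv}
|A\setminus(A+v\bfe_i)|\le\eta|A|\quad\text{for all }v\in T_i,
\end{equation}
and the Cauchy-Davenport theorem gives
\begin{equation}\label{eq:T}
|T_i|\ge\min\Big\{p,\frac{m|S_i|}2\Big\}\ge p\cdot\min\Big\{1,\frac{\eta N}{4D\ell_i}\Big\}.
\end{equation}

Consider the probability distribution on $\cC^\perp$ defined by
$$
\mu(w)=\frac1{|A||G|}\Big|\sum_{x\in A}\chi(\langle w,x\rangle)\Big|^2 .
$$
It satisfies $\mu(w)\le e^{-D}$ and $\sum_w\mu(w)\chi(w_iv)=|A\cap(A+v\bfe_i)|/|A|$. Put
$$
\psi_i(y)=\mathrm{Re}\,\E_{v\in T_i}\chi(yv),\qquad \Gamma_i=\{y\in\F_p:\psi_i(y)>1/2\}.
$$
Then $0\in\Gamma_i$, and $|\Gamma_i|\le4p/|T_i|$ by Parseval's identity. By \eqref{eq:inv} the $\mu$-average of $1-\psi_i(w_i)$ is at most $\eta$, so $\mu\{w:w_i\notin\Gamma_i\}\le2\eta$.

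Let $\cW$ be the set of dual words with $w_i\notin\Gamma_i$ for at most $4\eta n/\epsilon=\epsilon n/25$ indices $i\notin E$. Markov's inequality gives $\mu(\cW)\ge1-\epsilon/2$, and hence
\begin{equation}\label{eq:W}
|\cW|\ge(1-\epsilon/2)e^D>1 .
\end{equation}

First suppose that $D\le n^{\epsilon/2}$. Since $\ell_i\le n^{1-\epsilon}$, inequality \eqref{eq:T} shows that $T_i=\F_p$, so $\Gamma_i=\{0\}$. Every word in $\cW$ then has weight at most $|E|+\epsilon n/25\le k$. Nonzero words of $\cC^\perp$ have weight at least $k+1$, so $\cW=\{0\}$, contrary to \eqref{eq:W}.

Now suppose that $D>n^{\epsilon/2}$. The numbers $x=\log_N\ell_i=\gamma_i/(1-\eta)$ and $y=\log_ND$ lie in $[0,1]$. Thus $x+y-1\le xy$, which means that $\ell_iD/N\le D^x$. By \eqref{eq:T},
$$
|\Gamma_i|\le(16/\eta)\,D^{\gamma_i/(1-\eta)}.
$$
Take $d=\lfloor D^{1-\eta}\rfloor$. For large $n$ we get $\log_d|\Gamma_i|\le\gamma_i+3\eta$. Let $P_i$ be uniform on $\Gamma_i$ for $i\notin E$, and let $P_i=0$ for $i\in E$. By \eqref{eq:adm}, every $w\in\cW$ satisfies
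$$
\sum_{i=1}^nh_i(w_i)\le|E|+\sum_{i\notin E}\gamma_i+3\eta n+\frac{\epsilon n}{25}\le k-\frac{\epsilon n}4 .
$$
Corollary~\ref{cor:dual} now gives $|\cW|\le n^{6d}\le e^{D/2}$, which again contradicts \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CD}]
Let $A(E,\tau)\subseteq G$ be the set of cosets whose intersection with $\Pi_E$ supports a distribution $\pi$ with $\sum_{i\notin E}\mathrm{TV}(\pi_i,S_i)\le\tau$. It suffices to show that $A(E_0,\epsilon n)$ has density at least $1-\epsilon$. Fixing a coordinate adds at most $1$ to the sum of distances, so
\begin{equation}\label{eq:nest}
A(E\cup\{i\},\tau-1)+s\bfe_i\subseteq A(E,\tau)\quad\text{for all }i\notin E,\ s\in S_i .
\end{equation}

We claim that whenever $E\supseteq E_0$, $|E\setminus E_0|\le\epsilon n/4$ and $\tau\ge\epsilon n/2$,
\begin{equation}\label{eq:apriori}
|A(E,\tau)|\ge|G|\exp(-2n^{1-2\eta}).
\end{equation}
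Let $X$ be uniform on $\Pi_E$ and let $Y$ be its coset. Split $[n]\setminus E$ into at most $5/\epsilon$ blocks $J$ of size at most $\epsilon n/4$. Each $E\cup J$ is admissible. The coordinates of $X$ are independent, and Shannon entropy is at least collision entropy, so
$$
\sum_{i\in J}I(X_i;Y)\le I(X_J;Y)=H(\nu_E)-H(\nu_{E\cup J})\le\log|G|-H(\nu_{E\cup J})\le\log Z_{E\cup J}.
$$
By Lemma~\ref{lem:L2}, $\sum_{i\notin E}I(X_i;Y)=o(n)$. Let $\pi^Y$ be the conditional distribution of $X$ given $Y$. Pinsker's and Jensen's inequalities give
$$
\E\sum_{i\notin E}\mathrm{TV}(\pi^Y_i,S_i)\le\Big(\frac n2\sum_{i\notin E}I(X_i;Y)\Big)^{1/2}\le\frac{\epsilon n}4 .
$$
Hence $\nu_E(A(E,\tau))\ge1/2$. The Cauchy-Schwarz inequality gives $|A(E,\tau)|\ge|G|/(4Z_E)$, and \eqref{eq:apriori} follows from Lemma~\ref{lem:L2}.

Suppose now that $A(E_0,\epsilon n)$ has density less than $1-\epsilon$. Let $M=\lceil2N\log n\rceil\le\epsilon n/4$. We construct sets $E_0\subset E_1\subset\dots\subset E_M$, adding one index at a time. Write $A_r=A(E_r,\epsilon n-r)$, and let $e^{-D_r}$ be the density of $A_r$. Then $D_0\ge\epsilon$, and \eqref{eq:apriori} ensures that $D_r\le2n^{1-2\eta}$ for all $r\le M$.

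Given $E_r$, apply Lemma~\ref{lem:expand} to $A_r$ to obtain $i$ and $s$, and set $E_{r+1}=E_r\cup\{i\}$. Using \eqref{eq:nest} for both $0$ and $s$, we get
$$
A_{r+1}+s\bfe_i\subseteq A_r\cap(A_r+s\bfe_i).
$$
Thus $|A_{r+1}|\le(1-D_r/N)|A_r|$. In particular the density stays below $1-\epsilon$, so the construction can continue, and $D_{r+1}\ge(1+1/N)D_r$. It follows that $D_M\ge\epsilon(1+1/N)^M\ge\epsilon n$, which contradicts $D_M\le2n^{1-2\eta}$.
\end{proof}

To pass from almost all cosets to the code itself, we add two products.

\begin{corollary}\label{cor:sum}
Let $\epsilon\in(0,1/2)$ and let $n$ be large. Let $(S_i)$ and $(S_i')$ be two families of nonempty sets, each of total cost at most $k-2\epsilon n$. For each $i$ let $\cB_i\subseteq S_i\times S_i'$ contain at most an $\epsilon$ proportion of the pairs, and let it be empty unless $\gamma(S_i),\gamma(S_i')\le1-\epsilon$. Then there are $x\in\prod_iS_i$ and $x'\in\prod_iS_i'$ such that $x+x'\in\cC$ and $(x_i,x_i')\in\cB_i$ for at most $3\epsilon n$ indices $i$.
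\end{corollary}

\begin{proof}
For each family the conclusion of Theorem~\ref{thm:CD} holds for more than half of the cosets. So there is a coset for which it holds for the first family, with a distribution $\pi$, and for whose negative it holds for the second family, with a distribution $\pi'$. Draw $x$ from $\pi$ and $x'$ from $\pi'$ independently. Then $x+x'\in\cC$, and the expected number of $i$ with $(x_i,x_i')\in\cB_i$ is at most
$$
\sum_{i:\,\cB_i\ne\emptyset}\big(\epsilon+\mathrm{TV}(\pi_i,S_i)+\mathrm{TV}(\pi_i',S_i')\big)\le3\epsilon n .
$$
\end{proof}

\begin{corollary}\label{cor:interp}
Let $\epsilon\in(0,1/2)$ and let $n$ be large. Let $J\subseteq[n]$, and let $U_i\subseteq\F_p$, $i\in J$, be nonempty sets with
$$
\sum_{i\in J}\frac{1+\gamma(U_i)}2\le k-3\epsilon n .
$$
Then some $c\in\cC$ has $c_i\in U_i$ for all $i\in J$.
\end{corollary}

\begin{proof}
For $i\notin J$ let $S_i=S_i'=\F_p$. For $i\in J$ let $(S_i,S_i')$ be $(U_i,\{0\})$ or $(\{0\},U_i)$. Making these choices one at a time, we can keep the total costs of the two families within $1$ of each other. Each total is then at most $k-3\epsilon n+1/2$, and Corollary~\ref{cor:sum} applies.
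\end{proof}

For example, at a fixed rate $R>1/2$ some codeword passes through any given sets of density at least $n^{-\alpha}$, for any fixed $\alpha<2R-1$. For sets of constant density this was shown in \cite{SW}.

\section{Lower bound on the repair bandwidth}\label{sect:lb}

\begin{theorem}\label{thm:confuse}
Let $\epsilon\in(0,1/6]$, let $n$ be large, and let $\cC$ be an $(n,k)$ RS code over $\F_p$ with $k\ge2n/3$. Let $I\subseteq[n]$ have size at most $\epsilon n/30$, and let $f_i:\F_p\to W_i$, $i\notin I$, be any functions with
$$
\sum_{i\notin I}\log|W_i|\le(k-\epsilon n)\log n .
$$
Then for all $a,b\in\F_p^I$ there are $c,c'\in\cC$ such that $c|_I=a$, $c'|_I=b$, and $f_i(c_i)=f_i(c_i')$ for every $i\notin I$.
\end{theorem}

We will obtain the difference $v=c'-c$ from Corollary~\ref{cor:sum}, and then $c$ from Corollary~\ref{cor:interp}. For a function $f$ on $\F_p$ and $v\in\F_p$, let
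$$
U(v)=\{z\in\F_p:f(z)=f(z+v)\}.
$$
Once the difference $v$ is chosen at a coordinate, the symbol of $c$ must lie in $U(v)$. Accordingly, put $\varphi(0)=0$, and put $\varphi(v)=(1+\gamma(U(v)))/2$ if $v\ne0$ and $U(v)\ne\emptyset$. This is the contribution of the coordinate to the sum in Corollary~\ref{cor:interp}.

\begin{definition}
Fix $\delta\in(0,1/2)$. A \emph{plan} for $f$ is a tuple $(S,S',\cB,\theta)$, where $S,S'\subseteq\F_p$ are nonempty, $\cB\subseteq S\times S'$ and $\theta\in[0,1]$, such that

(i) $U(x+x')\ne\emptyset$ for all $(x,x')\in S\times S'$, and $\varphi(x+x')\le\theta$ for all such pairs outside $\cB$;

(ii) $|\cB|\le\delta|S||S'|$, and $\cB$ is empty unless $\gamma(S),\gamma(S')\le1-\delta$.

\noindent The \emph{zero plan} $(\{0\},\{0\},\emptyset,0)$ is a plan for every function.
\end{definition}

\begin{lemma}\label{lem:plan}
Let $n$ be large in terms of $\delta$, and let $\alpha\in[0,1]$. Suppose that $f$ takes at most $n^\alpha$ values, or that $\alpha=1$. Then there is a random plan for $f$ with
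$$
\E\,\gamma(S)\le\alpha+2\delta,\qquad\E\,\gamma(S')\le\alpha+2\delta,\qquad\E\,\theta\le1-\alpha/2 .
$$
\end{lemma}

\begin{proof}
If $\alpha\ge1-2\delta$, use the zero plan. Otherwise let $\ell=n^\alpha$ and $u(v)=|U(v)|/p$. Call $v$ \emph{rare} if $u(v)<n^{\alpha-1}$. Call a fiber of $f$ \emph{large} if it has at least $p/(2\ell)$ elements. The large fibers cover at least half of $\F_p$.

\emph{Case 1: in some large fiber $F$, at most a $\delta$ proportion of the pairs $(z,z')\in F^2$ have a rare difference.} Take $S=F$ and $S'=-F$, and let $\cB$ be the set of pairs with a rare sum. Both sets have cost at most $\alpha+\log_n2\le\alpha+\delta\le1-\delta$. For $z,z'\in F$ we have $z'\in U(z-z')$. If $v$ is not rare, then $\gamma(U(v))\le1-\alpha$. So $(S,S',\cB,1-\alpha/2)$ is a plan with the required properties.

\emph{Case 2: there is no such fiber.} Counting the pairs that lie in a common fiber and have a rare difference, we get
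$$
\sum_{v\text{ rare}}u(v)\ge\frac\delta p\sum_{F\text{ large}}|F|^2\ge\frac{\delta p}{4\ell}.
$$
The terms with $u(v)<\delta/(8\ell)$ contribute at most $\delta p/(8\ell)$. For the other rare $v$, the value $u(v)$ lies in one of at most $2\log n$ intervals $[2^{-j}n^{\alpha-1},2^{1-j}n^{\alpha-1})$, $j\ge1$. Choose the interval with the largest contribution and write it as $[n^{-\lambda},2n^{-\lambda})$, so that $\lambda>1-\alpha$. Let $T$ be the set of $v$ for which $u(v)$ is in this interval. Then $2n^{-\lambda}|T|\ge\delta p/(16\ell\log n)$, and for large $n$,
$$
0\le\gamma(T)\le\alpha-\lambda+\delta .
$$
In particular $\lambda<1$. Every $v\in T$ has $U(v)\ne\emptyset$ and $\varphi(v)\le(1+\lambda)/2$. Use each of the two plans
$$
\big(T,\{0\},\emptyset,(1+\lambda)/2\big),\qquad\big(\{0\},T,\emptyset,(1+\lambda)/2\big)
$$
with probability $q=(1-\alpha)/(1-\alpha+\lambda)<1/2$, and use the zero plan otherwise. Then
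$$
\E\,\gamma(S)=\E\,\gamma(S')=1-q(1-\gamma(T))\le1-q(1-\alpha+\lambda-\delta)\le\alpha+\delta,
$$
and
$$
\E\,\theta=q(1+\lambda)=1-\alpha+q\alpha\le1-\alpha/2 .
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:confuse}]
Let $\delta=\epsilon/30$. For $i\in I$ let $f_i$ be constant, with $|W_i|=1$. Choose $\alpha_i\in[0,1]$ with
$$
\alpha_i\ge\min\{1,\log_n|W_i|\},\qquad\sum_{i=1}^n\alpha_i=k-\epsilon n .
$$
Independently for each $i$, draw a plan $(S_i,S_i',\cB_i,\theta_i)$ for $f_i$ as follows. With probability $\xi=3\epsilon/2$ take the zero plan, and otherwise take the random plan of Lemma~\ref{lem:plan} with parameter $\alpha_i$. Since $n-k+\epsilon n\le n/2$,
$$
\E\sum_i\gamma(S_i)\le k-\epsilon n+\xi(n-k+\epsilon n)+2\delta n\le k-\frac{\epsilon n}4+2\delta n,
$$
and the same holds for the $S_i'$. The assumption $k\ge2n/3$ gives $n-k/2\le k$ and $\xi k\ge\epsilon n$, so
\begin{equation}\label{eq:rate}
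\E\sum_i\theta_i\le(1-\xi)\Big(n-\frac{k-\epsilon n}2\Big)\le(1-\xi)\Big(k+\frac{\epsilon n}2\Big)\le k-\frac{\epsilon n}2 .
\end{equation}
These are three sums of independent variables with values in $[0,1]$. By Chebyshev's inequality we can fix the plans so that none of the sums exceeds its mean by more than $\delta n$.

For $i\in I$ replace $(S_i,S_i',\cB_i)$ by $(\{b_i-a_i\},\{0\},\emptyset)$. Each of the two families now has total cost at most $k-\epsilon n/4+4\delta n\le k-2\delta n$. Corollary~\ref{cor:sum}, with $\delta$ in place of $\epsilon$, gives a codeword $v=x+x'$ with $v|_I=b-a$. Write $U_i$ and $\varphi_i$ for the objects $U$ and $\varphi$ attached to $f_i$. By the definition of a plan, $U_i(v_i)\ne\emptyset$ for all $i\notin I$, and $\varphi_i(v_i)\le\theta_i$ for all but at most $3\delta n$ of these indices. Since $\varphi_i\le1$,
$$
|I|+\sum_{i\notin I}\varphi_i(v_i)\le k-\frac{\epsilon n}2+5\delta n\le k-3\delta n .
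$$
We can therefore apply Corollary~\ref{cor:interp} with $J=I\cup\{i\notin I:v_i\ne0\}$, using the sets $\{a_i\}$ for $i\in I$ and $U_i(v_i)$ for $i\in J\setminus I$. It gives a codeword $c$ with $c|_I=a$ and $f_i(c_i)=f_i(c_i+v_i)$ for all $i\in J\setminus I$. The last equality also holds for $i\notin J$, where $v_i=0$. So $c$ and $c'=c+v$ are as required.
\end{proof}

\begin{remark}
The threshold in Theorem~\ref{thm:confuse} is asymptotically sharp for every prime $p$. Write $c_j=\sum_i\lambda_ic_i$, where $i$ runs over $k$ other coordinates. Let node $i$ send $\lfloor4k[\lambda_ic_i]/p\rfloor$, where $[z]\in\{0,\dots,p-1\}$ represents $z$. The bandwidth is $k\log(4k)$. If two codewords produce the same messages, their $j$th symbols differ by the residue of an integer of absolute value less than $p/4$. Hence the values $0$ and $(p-1)/2$ are never confused. Partitions of this kind are used in \cite{CT}; see also the attack of {\sc Boudgoust} and {\sc Simkin} discussed in \cite{Nguyen}.
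\end{remark}

To allow errors, we discard the nodes that send the most, as in the converse bound of \cite{TYB}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We may assume that $\epsilon\le1/2$. Let $n'=n-2t$, and suppose that functions $f_i$ of bandwidth less than $(1-\epsilon)(nk/n')\log n$ repair coordinate $j$ from $t$ errors. Let $K$ consist of the $2t$ helpers with the largest $|W_i|$. The other $n'-1$ helpers account for at most an $(n'-1)/(n-1)\le n'/n$ proportion of the bandwidth. Since $\epsilon n\le n'\le3k/2$, for large $n$ their total is at most
$$
(1-\epsilon)k\log n\le(1-\epsilon/2)k\log n'\le(k-\epsilon n'/3)\log n' .
$$
Apply Theorem~\ref{thm:confuse}, with $\epsilon/3$ and $I=\{j\}$, to the $(n',k)$ RS code obtained by deleting the coordinates in $K$. We obtain $c,c'\in\cC$ with $c_j\ne c_j'$ and $f_i(c_i)=f_i(c_i')$ for all $i\notin K\cup\{j\}$. Split $K$ into two sets $K_1,K_2$ of size $t$. Change $c$ to agree with $c'$ on $K_1$, and change $c'$ to agree with $c$ on $K_2$. The two corrupted words have at most $t$ errors each and produce the same messages, which is a contradiction.
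\end{proof}

\section{A random coding bound}\label{sect:ub}
It is shown in \cite{TYB} that random linear contractions of the symbols of an MDS code are asymptotically optimal for fractional decoding. Over a prime field the same union bound works when the linear maps are replaced by random dilates of a partition into intervals, which are the functions used in \cite{CT}.

\begin{proposition}\label{prop:ub}
Let $\cC$ be an $(n,k)$ RS code over $\F_p$, let $j\in[n]$, and let $m=n-1-2t\ge k$. Put $\ell=\lfloor(12^np^k)^{1/m}\rfloor+1$. Then there are functions $f_i$, $i\ne j$, with at most $\ell$ values each, from which the whole codeword can be recovered in the presence of $t$ errors.
\end{proposition}

\begin{proof}
It suffices that no two distinct codewords produce the same messages at $m$ of the helpers. If $\ell\ge p$, the identity functions have this property. Otherwise choose $\lambda_i\in\F_p$ independently and uniformly, and let $f_i(z)=\lfloor\ell[\lambda_iz]/p\rfloor$. If $f_i(z)=f_i(z')$, then $\lambda_i(z-z')$ lies in the set $O$ of residues of integers of absolute value less than $p/\ell$. This set has at most $3p/\ell$ elements.

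Fix a set $J$ of $m$ helpers. A nonzero codeword has fewer than $k$ zeros in $J$, and at most $p^{k-r}$ codewords vanish on a given set of $r<k$ coordinates. If $v\in\cC$ has exactly $r$ zeros in $J$, then the probability that $\lambda_iv_i\in O$ for all $i\in J$ is at most $(3/\ell)^{m-r}$. There are at most $4^n$ choices of $J$ and of the zero set. Since $\ell\le p$, the probability that this event occurs for some $J$ and some $v\ne0$ is at most
$$
4^n\max_{0\le r<k}p^{k-r}(3/\ell)^{m-r}\le12^np^k\ell^{-m}<1 .
$$
\end{proof}

When $k\ge\epsilon n$, the bandwidth in Proposition~\ref{prop:ub} is at most $n\log\ell\le\frac{nk}{n-1-2t}\log p+O(n/\epsilon)$. This gives the upper bound in \eqref{eq:main} and completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Suppose that $p=n^{1+o(1)}$, that $k=Rn$ with $2/3\le R<1$, and that we may download a fixed proportion $\alpha\le1$ of the codeword. If $\alpha<R$, no symbol can be repaired, even without errors. If $\alpha>R$, the largest number of errors from which one symbol can be repaired is $(n-k/\alpha)/2+o(n)$. Up to the $o(n)$ term, this is the $\alpha$-decoding radius found in \cite{TYB}.
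\end{remark}

\begin{remark}
Our results do not settle the following cases. The condition $n-2t\le3k/2$ is needed in \eqref{eq:rate}, and we do not know whether the naive scheme is also optimal at fixed rates below $2/3$. When $\log p/\log n$ is bounded away from $1$, the two sides of \eqref{eq:main} do not match, and by \cite{CT} the upper bound cannot be tight for all primes and parameters. Finally, Definition~\ref{def:repair} concerns one-round schemes that never fail, and the proof of Theorem~\ref{thm:confuse} does not cover interactive schemes or schemes that may fail on a small proportion of the codewords.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Dimakis10}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{GW}
V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, 2017. arXiv:1509.04764.

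\bibitem{TYB18}
I.~Tamo, M.~Ye, and A.~Barg, ``The repair problem for Reed-Solomon codes: Optimal repair of single and multiple erasures, asymptotically optimal node size,'' 2018, arXiv:1805.01883.

\bibitem{CT}
R.~Con and I.~Tamo, ``Nonlinear repair of Reed-Solomon codes,'' 2021, arXiv:2104.01652.

\bibitem{CSTW}
R.~Con, N.~Shutty, I.~Tamo, and M.~Wootters, ``Repairing Reed-Solomon codes over prime fields via exponential sums,'' 2024, arXiv:2402.02358.

\bibitem{BDIR}
F.~Benhamouda, A.~Degwekar, Y.~Ishai, and T.~Rabin, ``On the local leakage resilience of linear secret sharing schemes,'' in \emph{Proc. CRYPTO}, 2018.

\bibitem{SW}
Y.~Sun and M.~Wootters, ``Improved local leakage resilience of Shamir secret sharing and worst-case optimal polynomial intersection,'' 2026, arXiv:2610.12357.

\bibitem{Nguyen}
H.~H. Nguyen, ``Local leakage resilience of Shamir secret sharing: Below half threshold rate,'' 2026, arXiv:2610.17711.

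\bibitem{AnyRate}
``Shamir's secret sharing is locally leakage resilient at any positive reconstruction rate,'' 2026, arXiv:2612.37095.

\bibitem{TYB}
I.~Tamo, M.~Ye, and A.~Barg, ``Error correction based on partial information,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.

\bibitem{BCPZZ}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and K.~Z. Zheng, ``Algorithmic list decoding of Reed-Solomon codes up to capacity,'' 2026, arXiv:2609.08005.

\bibitem{Jeronimo}
F.~G. Jeronimo, ``Algorithmic list decoding at capacity and optimal proximity gaps for Reed-Solomon codes,'' 2026, arXiv:2609.05870.

\bibitem{KV}
R.~Koetter and A.~Vardy, ``Algebraic soft-decision decoding of Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~11, 2003.

\bibitem{Kopparty}
S.~Kopparty, ``List-decoding multiplicity codes,'' \emph{Theory of Computing}, vol.~11, 2015.

\bibitem{HKK}
S.~Herdade, J.~Kim, and S.~Kopparty, ``A Cauchy-Davenport theorem for linear maps,'' 2015, arXiv:1508.02100.

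\end{thebibliography}

\end{document}
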